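\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\bf Winding numbers, planar pre-images, and global injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small {\bf Abstract}.
A theorem of Xavier says that a local diffeomorphism into $\R^n$ takes a value at most twice if enough planes through that value pull back to conformal punctured spheres, and only once if they pull back to conformal planes. We give a short proof in which winding numbers and a partition of unity replace conformal mapping and elliptic estimates. The conformal hypotheses turn out to be superfluous: only the topology of the pre-images matters. A variant of the argument proves Xavier's conjecture that, for the tangent planes of a surface of non-zero Euler characteristic, the bound two can be lowered to one.

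\vskip3pt
\noindent {\bf AMS classification numbers: 57R22, 55M25, 32H02}
\end{quote}
\tableofcontents

\section{Introduction}

A local diffeomorphism may take the same value many times, and much of the theory of global inversion is a search for hypotheses that forbid this. The oldest are analytic, such as Hadamard's bound on the inverse of the derivative \cite{H}. Some hypothesis is needed even for polynomial local biholomorphisms of $\C^n$, since the Jacobian conjecture is now known to fail for $n\geq 3$ (see \cite{G}).

More recent criteria concern the pre-images of affine subspaces. Balreira \cite{B} proved that a local diffeomorphism of $\R^n$ is injective if each hyperplane has empty or acyclic pre-image. Nollet and Xavier \cite{NX} proved that a local biholomorphism into $\C^n$, $n\geq 2$, takes the value $q$ at most once if each complex line through $q$ pulls back to a conformally rigid domain of the Riemann sphere. Xavier \cite{X} then found a criterion for arbitrary local diffeomorphisms, in terms of the conformal type of the pre-images of real planes through $q$.

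The purpose of this note is to give an elementary proof of that criterion, the main theorem of \cite{X}. It is recalled below as Theorem \ref{xavier}. Call a surface \emph{planar} if it is diffeomorphic to a connected open subset of $S^2$. The following consequence of our method shows what is gained along the way.

\begin{thm}\label{sample}
Let $F:N^n\to\R^n$ be a local diffeomorphism, $n\geq 3$, and let $q\in F(N^n)$. If each plane through $q$ has a planar pre-image, then $F^{-1}(q)$ is a single point.
\end{thm}

\begin{rem}
The corresponding statement in \cite[Theorem 1.1]{X} requires finitely many ends, each conformal to a punctured disc. It gives only $\#F^{-1}(q)\leq 2$, unless every pre-image is conformal to $\C$.
\end{rem}

Our starting point is that of \cite{NX} and \cite{X}: extra points in $F^{-1}(q)$ should produce a nowhere zero section of a bundle of planes. In those papers the section is canonical. It comes from a conformal embedding of each pre-image, or from a harmonic function on it. Such an object depends on the whole of a non-compact surface, whose ends are not under control when the plane moves, and so continuity is the hard step. In \cite{NX} it takes distortion estimates and normal families. In \cite{X} it takes Harnack's inequality, interior and boundary elliptic estimates, B\^ocher's theorem and repeated diagonal arguments. We know of no other proof of Xavier's theorem.

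Here we give up the canonical choice. We choose unit vectors locally, at will, and average their \emph{angles} with a partition of unity. The obstacle is that an angle is defined only modulo $2\pi$. An extra point of the fiber removes this ambiguity, through the winding number of a loop. Loops are compact, so the ends of the surfaces play no role in the proof of continuity. One construction gives both halves of Xavier's theorem, and the entire proof is in sections 4 and 5.

Several ingredients have earlier sources. The lifted rotations of Lemma \ref{transport} appear in \cite[section 3]{NX} and \cite[section 6]{X}, where they are built by patching local inverses; we obtain them from a flow. Paths chosen locally in the pre-images, and reconciled on overlaps by a topological hypothesis, are used in \cite{B}. The averaging is the standard proof that a cocycle of real functions is a coboundary (compare \cite[sections 6 and 8]{BT}). The idea that two points should yield a field of lines, which we use in section 6, comes from \cite{NX}, whose authors thank J. Koll\'ar for suggesting that improvement. No result of these papers is assumed in our proofs.

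\section{Planar and non-planar pre-images}

Two examples in the literature are said to show that conformal hypotheses cannot be dropped, which would contradict our results. In Examples 1 and 2 we check that each has a pre-image that is not planar. Example 3 shows that the bound two in Theorem \ref{xavier} is attained. The proofs do not depend on this section.

\subsection{A hidden handle}

\begin{exm}
The non-injective map
$$F(x,y,z)=(z^5+e^x\cos y,\; z^3+e^x\sin y,\; z)$$
of Braun, Dias and Venato-Santos is quoted in \cite[Remark 1.2 and section 11, xiv)]{X}, where its pre-images of planes are described as spheres with possibly infinitely many punctures. In fact, through every $q\in\R^3$ there is a plane whose pre-image has positive genus.

The plane $w_2-q_2=\lambda(w_3-q_3)$ pulls back to the surface
$$e^x\sin y=q_2+\lambda(z-q_3)-z^3.$$
For large $\lambda$ the cubic on the right has critical values $m<0<M$. The surface has three sheets over the region $m<e^x\sin y<M$, which contains a half-plane $x\leq x_0$. The upper two sheets meet where $e^x\sin y=M$, and the lower two where $e^x\sin y=m$.

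Join $(\log M,\pi/2)$ to $(\log M,5\pi/2)$ by two horizontal segments and a segment of the line $x=x_0$. Join $(\log|m|,3\pi/2)$ to $(\log|m|,7\pi/2)$ likewise, using $x=x_0-1$. Lift the first arc to the upper two sheets and the second to the lower two. This gives two closed curves that cross exactly once, which is impossible in a planar surface.
\end{exm}

\subsection{A disconnected pre-image}

\begin{exm}
In \cite[Example 2.7]{NX} the map $F(z,w)=((w+2)e^{7z},w)$ is restricted to an open subset of the unit bidisc containing $(0,0)$ and $(2\pi i/7,0)$, and the complex lines through $(2,0)$ are said to have connected pre-images. On the pre-image of $\{2\}\times\C$, however, the continuous function $7z+\log(1+w/2)$ has values in $2\pi i\Z$, and it separates the two given points. That pre-image is therefore disconnected.
\end{exm}

\subsection{A fiber with two points}

\begin{exm}\label{two}
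Consider the connected complex manifold
$$N=\{(z,u)\in\C^3\times\C:\ z_1^2+z_2^2+z_3^2+u^2=1,\ u\neq0\},$$
with the metric induced from $\C^4$. The local biholomorphism $F(z,u)=z$ takes the value $0$ twice. For a unit vector $v\in\R^3$, the pre-image of the complex line $\C v$ is $\{(\lambda v,u):\lambda^2+u^2=1,\ u\neq 0\}$. The function $\lambda+iu$ maps it conformally onto $\C\setminus\{0,1,-1\}$, a sphere with four punctures.

The planes $\C v$ form a bundle over $\R\mathbb P^2$. A continuous section has the form $f(v)v$ with $f:S^2\to\C$ odd, so it has a zero by the Borsuk--Ulam theorem.
\end{exm}

\section{A topological form of the conformal criterion}

Manifolds and local diffeomorphisms are smooth. By a \emph{plane bundle} $T$ over a manifold $B$ we mean a rank two subbundle of $B\times\R^n$. Thus $T$ is a continuous family $(\xi_x)_{x\in B}$ in the Grassmannian $G_2(\R^n)$. We do not assume that $T$ is orientable or that $B$ is compact. Given a local diffeomorphism $F:N^n\to\R^n$ and a point $q$ in its image, we write
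$$S_x=F^{-1}(q+\xi_x).$$
Each $S_x$ is an embedded surface in $N^n$ containing the whole fiber $F^{-1}(q)$.

\begin{thm}[{Xavier \cite[Theorem 8.1]{X}}]\label{xavier}
Let $F:N^n\to\R^n$, $n\geq3$, be a local diffeomorphism on a connected non-compact Riemannian manifold, and let $q\in F(N^n)$. Let $T$ be a smooth plane bundle with no nowhere zero continuous section. Suppose that each $S_x$, in the induced metric, is conformally diffeomorphic to a sphere with $k(x)<\infty$ punctures. Then $\#F^{-1}(q)\leq2$. If $k(x)=1$ for all $x$, then $\#F^{-1}(q)=1$.
\end{thm}

A punctured sphere is planar, and a once punctured sphere is diffeomorphic to $\R^2$. Hence Theorem \ref{xavier} is contained in the next statement, which involves no metric.

\begin{thm}\label{main}
Let $F:N^n\to\R^n$ be a local diffeomorphism, $q\in F(N^n)$, and $T$ a plane bundle. Then $T$ has a nowhere zero continuous section in each of the following cases:
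\vskip3pt
\noindent {\rm (I)} every $S_x$ is planar and $\#F^{-1}(q)\geq3$;
\vskip3pt
\noindent {\rm (II)} every $S_x$ is diffeomorphic to $\R^2$ and $\#F^{-1}(q)\geq2$.
\end{thm}

By Example \ref{two}, two points do not suffice in (I). They do give a section up to sign.

\begin{thm}\label{lines}
With $F$, $q$ and $T$ as in Theorem \ref{main}, suppose that every $S_x$ is planar and $\#F^{-1}(q)\geq2$. Then $T$ has a continuous line subbundle.
\end{thm}

\begin{cor}\label{euler}
Let $T$ be an oriented plane bundle of non-zero Euler number over a closed oriented surface. If every $S_x$ is planar, then $\#F^{-1}(q)=1$.
\end{cor}

\section{Using winding numbers to average angles}

We begin the proof of Theorem \ref{main}. We may assume that $q=0$.

In case (I), take distinct points $a,b,c\in F^{-1}(0)$ and put $P=\{a,c\}$. For each $x$ choose a smooth embedding $h_x:S_x\to\C\cup\{\infty\}$ with $h_x(a)=0$ and $h_x(c)=\infty$.

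In case (II), take distinct points $a,b\in F^{-1}(0)$ and put $P=\{a\}$. For each $x$ choose a diffeomorphism $h_x:S_x\to\C$ with $h_x(a)=0$.

\emph{The maps $h_x$ need not depend continuously on $x$.} In both cases $S_x^*=S_x\setminus P$ is connected and contains $b$. The \emph{winding number} of a loop $\ell$ in $S_x^*$ will mean that of $h_x\circ\ell$ about $0$. We call $\ell$ \emph{neutral} if this number is zero.

After multiplying $F$ by a constant, we have for each $p\in P$ a local inverse $\sigma_p$ of $F$, defined on the ball $|z|<2$, with $\sigma_p(0)=p$. Its image contains no other point of $F^{-1}(0)$. In particular $h_x\circ\sigma_a$ embeds the closed unit disc of $\xi_x$ in $\C$ and sends $0$ to $0$. So, if $C_x$ is the unit circle of $\xi_x$,
\begin{equation}\label{once}
\text{the loop $\sigma_a(C_x)$ has winding number $\pm1$.}
\end{equation}

The first lemma moves compact pieces of one surface into the nearby ones.

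\begin{lem}\label{transport}
Fix $x\in B$. For $y$ near $x$ there are rotations $R_y$ of $\R^n$, continuous in $y$, with $R_y\xi_x=\xi_y$, and diffeomorphisms $\phi_y$ between open subsets of $N^n$, such that:
\vskip3pt
\noindent {\rm i)} $\phi_x$ is the identity of $N^n$, and the maps $(y,p)\mapsto\phi_y^{\pm1}(p)$ are continuous with open domains. In particular, $\phi_y^{\pm1}$ are defined on any given compact set once $y$ is close enough to $x$.
\vskip3pt
\noindent {\rm ii)} $\phi_y$ fixes each point of $F^{-1}(0)$, $F\circ\phi_y=R_y\circ F$, and $\phi_y\circ\sigma_p=\sigma_p\circ R_y$ for $p\in P$. In particular, where they are defined, $\phi_y$ sends $S_x^*$ into $S_y^*$ and $\phi_y^{-1}$ sends $S_y^*$ into $S_x^*$.
\end{lem}

\begin{proof}
The map $L\mapsto e^L\xi_x$, from skew-symmetric matrices to $G_2(\R^n)$, is a submersion at $0$. So there are skew-symmetric $L_y$, continuous in $y$, with $L_x=0$ and $e^{L_y}\xi_x=\xi_y$. Put $R_y=e^{L_y}$, and let $\phi_y$ be the time-one map of the vector field
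$$X_y(p)=dF(p)^{-1}L_yF(p).$$
As $X_x=0$, assertion i) is the continuous dependence of a flow on parameters. The field $X_y$ vanishes on $F^{-1}(0)$. Moreover, $F$ and $\sigma_p$ relate it to the linear field $z\mapsto L_yz$, whose flow $e^{tL_y}$ preserves the ball $|z|<2$. This gives ii).
\end{proof}

At any point $x\in B$ we may pick $v\in C_x$ and a path $\gamma$ in $S_x^*$ from $b$ to $\sigma_a(v)$. Then $R_yv$ and $\phi_y\circ\gamma$ are data of the same kind at all nearby $y$. We thus obtain an open cover $\{U_i\}$ of $B$ and, depending continuously on $x\in U_i$,
\begin{equation}\label{data}
\text{a vector } v_i(x)\in C_x,\qquad \text{a path } \gamma_i(x) \text{ in } S_x^* \text{ from } b \text{ to } \sigma_a(v_i(x)).
\end{equation}
We often omit $x$ from the notation.

To avoid orienting $T$, we regard angles as matrices. Let $J$ be either of the two quarter-turns of $\xi_x$, extended by zero on $\xi_x^\perp$. An \emph{angle} at $x$ is a matrix $A=\theta J$ with $\theta\in\R$. The angles at $x$ commute, and $e^A$ rotates $\xi_x$ through $\theta$.

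Let $x\in U_i\cap U_j$. We say that $A$ is an angle \emph{from $v_i$ to $v_j$} if $e^Av_i=v_j$. Such an angle closes up the two paths into a loop in $S_x^*$, read from left to right:
$$\ell_{ij}(A)=\gamma_i\cdot\big(\sigma_a(e^{tA}v_i)\big)_{0\leq t\leq1}\cdot\gamma_j^{-1}.$$

\begin{lem}\label{angles}
For $x\in U_i\cap U_j$ there is exactly one angle $A_{ij}(x)$ from $v_i$ to $v_j$ whose loop is neutral. On $U_i\cap U_j\cap U_k$ one has
\begin{equation}\label{cocycle}
A_{ij}+A_{jk}=A_{ik}.
\end{equation}
\end{lem}

\begin{proof}
The angles from $v_i$ to $v_j$ are $A+2\pi mJ$, $m\in\Z$, where $A$ is any one of them. By (\ref{once}), adding $2\pi mJ$ changes the winding number of the loop by $\pm m$. So exactly one choice is neutral.

Next, $A_{ij}+A_{jk}$ is an angle from $v_i$ to $v_k$. Its loop is homotopic to the product $\ell_{ij}(A_{ij})\cdot\ell_{jk}(A_{jk})$, which is neutral. Uniqueness gives (\ref{cocycle}).
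\end{proof}

\begin{lem}\label{continuous}
The matrix function $A_{ij}$ is continuous on $U_i\cap U_j$.
\end{lem}

This lemma is proved in the next section.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\{\rho_k\}$ be a locally finite partition of unity subordinate to $\{U_k\}$. By Lemma \ref{continuous},
\begin{equation}\label{average}
s_i=\exp\Big(\sum_k\rho_kA_{ik}\Big)v_i
\end{equation}
is a continuous unit section of $T$ over $U_i$. On $U_i\cap U_j$, relation (\ref{cocycle}) gives
$$s_i=\exp\Big(\sum_k\rho_kA_{jk}\Big)e^{A_{ij}}v_i=\exp\Big(\sum_k\rho_kA_{jk}\Big)v_j=s_j.$$
Hence the $s_i$ define a continuous unit section over all of $B$.
\end{proof}

\section{Crossing numbers and the continuity of the angles}

In case (I) we need the usual rule for computing a winding number. Let $\delta$ be a smooth arc from $a$ to $c$ in $S_x$, and let $\ell$ be a smooth loop in $S_x^*$ transverse to $\delta$. Then
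\begin{equation}\label{crossing}
\ell \text{ is neutral}\iff \text{the signs of the crossings of $\ell$ with $\delta$ add up to } 0.
\end{equation}
Indeed, let a point travel from $0$ to $\infty$ along $h_x\circ\delta$. The winding number of $h_x\circ\ell$ about that point jumps by $\pm1$ at each crossing, according to its sign, and is zero near $\infty$.

\begin{lem}\label{stable}
For $y$ near $x$, let $\ell_y:S^1\to N^n$ be a continuous family of loops, with $\ell_y$ contained in $S_y^*$. If $\ell_x$ is neutral, then so is $\ell_y$ for all $y$ close enough to $x$.
\end{lem}

\begin{proof}
Deform $\ell_x$ within $S_x^*$ to a loop $\ell$, as follows. In case (I), fix a smooth arc $\delta$ from $a$ to $c$ in $S_x$ and make $\ell$ smooth and transverse to $\delta$. In case (II), make $\ell$ constant; this is possible because $\ell_x$ is neutral and $h_x(S_x^*)=\C\setminus\{0\}$. Let $D$ be a connected, relatively compact open subset of $S_x$ containing the deformation and, in case (I), the arc $\delta$.

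By Lemma \ref{transport}, for $y$ near $x$ the map $\phi_y$ embeds $D$ in $S_y$. Also, the loops $\phi_y^{-1}\circ\ell_y$ lie in $S_x^*$ and tend uniformly to $\ell_x$ as $y\to x$. For $y$ near $x$ they are therefore freely homotopic in $D\setminus P$ to $\ell_x$, and hence to $\ell$. Applying $\phi_y$, we see that $\ell_y$ is freely homotopic in $S_y^*$ to $\phi_y\circ\ell$.

In case (II) the loop $\phi_y\circ\ell$ is constant, hence neutral. In case (I), $\phi_y\circ\delta$ is an arc from $a$ to $c$ in $S_y$. Its crossings with $\phi_y\circ\ell$ correspond to those of $\delta$ with $\ell$. Since $D$ is connected, the signs are all preserved or all reversed. By (\ref{crossing}), applied in $S_x$ and then in $S_y$, the loop $\phi_y\circ\ell$ is neutral.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{continuous}]
Given $x\in U_i\cap U_j$, extend $A_{ij}(x)$ to a continuous determination $A(y)$ of the angle from $v_i(y)$ to $v_j(y)$, for $y$ near $x$. The loops $\ell_{ij}(A(y))$ form a continuous family, which is neutral at $x$. By Lemma \ref{stable} it is neutral near $x$. By uniqueness, $A_{ij}(y)=A(y)$ there.
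\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{xavier}.

\section{Half-angles, Euler numbers, and singleton fibers}

When the base point $b$ is not available, we start the paths on a small circle around $c$ and let both of their ends turn.

\begin{proof}[\bf Proof of Theorem \ref{lines}]
Let $q=0$ and take distinct $a,c\in F^{-1}(0)$. Define $P$, $h_x$, $\sigma_a$ and $\sigma_c$ as in case (I). Lemmas \ref{transport} and \ref{stable} remain valid, since they do not involve $b$. Choose local data as in (\ref{data}), except that $\gamma_i$ now runs from $\sigma_c(v_i)$ to $\sigma_a(v_i)$. A pair $A,A'$ of angles from $v_i$ to $v_j$ determines the loop
$$\ell_{ij}(A,A')=\gamma_i\cdot\big(\sigma_a(e^{tA}v_i)\big)_{0\leq t\leq1}\cdot\gamma_j^{-1}\cdot\big(\sigma_c(e^{tA'}v_i)\big)_{0\leq t\leq1}^{-1}.$$

Orient $S_x$ by means of $h_x$. As $S_x$ is connected, we can orient $\xi_x$ so that $F:S_x\to\xi_x$ preserves orientation. Let $J$ be the positive quarter-turn. Then $h_x\circ\sigma_a$ and $1/(h_x\circ\sigma_c)$ are orientation preserving embeddings of the closed unit disc of $\xi_x$ in $\C$, sending $0$ to $0$. Thus $\sigma_a(C_x)$ has winding number $1$ and $\sigma_c(C_x)$ has winding number $-1$.

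It follows that adding $2\pi mJ$ to $A$ and $2\pi m'J$ to $A'$ raises the winding number of $\ell_{ij}(A,A')$ by $m+m'$. So pairs with a neutral loop exist, and they all have the same mean
$$A_{ij}=\tfrac12(A+A').$$
Since $A_{ij}-A$ is an integer multiple of $\pi J$, we have $e^{A_{ij}}v_i=\pm v_j$.

The sum of a neutral pair for $(i,j)$ and a neutral pair for $(j,k)$ is a neutral pair for $(i,k)$, because the corresponding loops add in $H_1(S_x^*)$. So (\ref{cocycle}) holds. A neutral pair at $x$, extended continuously, stays neutral near $x$ by Lemma \ref{stable}. So $A_{ij}$ is continuous. Formula (\ref{average}) now gives continuous unit sections with $s_i=\pm s_j$ on overlaps, and these span a line subbundle.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{euler} and Theorem \ref{sample}]
Let $e\neq 0$ be the Euler number of $T$. If $\#F^{-1}(q)\geq 2$, then $T$ has a line subbundle, whose unit vectors form a double cover of $B$. The pull-back of $T$ to this cover has a nowhere zero section and Euler number $2e$, a contradiction. This proves the corollary. For Theorem \ref{sample}, take $T$ to be the tangent bundle of $S^2\subset\R^3\subset\R^n$.
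\end{proof}

\section{Earlier questions, and a remaining one}

\noindent i) Apply Corollary \ref{euler} to the tangent bundle of a closed orientable surface $M^2\subset\R^n$ with $\chi(M^2)\neq0$. The bound two in \cite[Theorem 4.2]{X} then becomes one, as conjectured in section 4 of that paper.

\vskip8pt
\noindent ii) Apply it to the bundle of complex lines in $\C^2\subset\C^n$, whose Euler number is $-1$. This gives \cite[Theorem 1.1]{NX}, without assuming that the domains are rigid or that the map is holomorphic.

\vskip8pt
\noindent iii) Problem xiv) in \cite[section 11]{X} asks whether a closed set can be cut from the domain of the map in Example 1 so that all planes through a multiply covered point have $1$-connected pre-images. Such surfaces are planar, so by Theorem \ref{sample} it cannot.

\vskip8pt
\noindent iv) In positive genus the signed count in (\ref{crossing}) depends on the arc $\delta$, and our construction fails. Connectedness of the pre-images alone gives no bound on the fiber \cite[Example 4]{X}. Suppose that $n\geq 3$ and that all planes through $q$ have connected pre-images of genus at most $g$. We do not know whether $\#F^{-1}(q)$ is bounded in terms of $g$.

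\end{document}
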